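\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{co}{Corollary}
\newtheorem{re}{Remark}
\def\E{\mathbb{E}}
\def\e{\varepsilon}
\def\pf{\noindent{\bf Proof: \ }}
\def\endpf{\hfill\vrule height6pt width6pt depth0pt\medskip}

\title{Matrix Subspaces of $L_1$\\ without Change of Density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schechtman proved that the matrix space $E(F)$ is isomorphic to a subspace of
$L_1$ whenever $1\le r<p\le2$ and the $1$-unconditional basic sequences $E$ and
$F$ in $L_1$ are, respectively, $r$-concave and $p$-convex. His proof rests on
Maurey's factorization theorem. We replace that theorem by a five-line
computation with Khintchine's inequality and $p$-stable variables, which also
gives an explicit constant.
\end{abstract}

\section{Introduction}

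Scalars may be real or complex, $L_1$ stands for $L_1[0,1]$, and a norm without
a subscript is an $L_1$ norm. A finite or infinite basic sequence $E=\{e_i\}$ in
$L_1$ is $1$-unconditional if $\|\sum a_ie_i\|$ depends only on the numbers
$|a_i|$; it is then nondecreasing in each of them. For a subspace $X$ of an
$L_1$ space, $(\sum\bigoplus X)_E$ consists of the sequences $x=(x_i)$ in $X$
for which $\sum\|x_i\|e_i$ converges, and is normed by
\[
\|x\|_E=\Big\|\sum_i\|x_i\|e_i\Big\|.
\]
When $X$ is spanned by a second $1$-unconditional sequence $F=\{f_j\}$, we write
$x_i=\sum_ja_{i,j}f_j$, identify $x$ with the matrix $\{a_{i,j}\}$, and call the
space $E(F)$. We say that $E$ is $r$-concave with constant $K_1$, or that $F$ is
$p$-convex with constant $K_2$, if every finite scalar matrix satisfies,
respectively,
\begin{align*}
\Big(\sum_k\Big\|\sum_ib_{k,i}e_i\Big\|^r\Big)^{1/r}
&\le K_1\Big\|\sum_i\Big(\sum_k|b_{k,i}|^r\Big)^{1/r}e_i\Big\|,\\
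\Big\|\sum_j\Big(\sum_k|b_{k,j}|^p\Big)^{1/p}f_j\Big\|
&\le K_2\Big(\sum_k\Big\|\sum_jb_{k,j}f_j\Big\|^p\Big)^{1/p}.
\end{align*}

Prochno and Sch\"utt \cite{ps} used combinatorial inequalities to embed $E(F)$
into $L_1$ for suitable pairs of Orlicz bases; see also \cite{app} for a
probabilistic treatment of $\ell_q(\ell_M)$. The general result, Theorem
\ref{thm:main} below, is due to Schechtman \cite{sc}. He sends $x$ to the
function $\sum_ie_i(s)x_i(t)$ and applies the $r$-concavity of $E$ to the
functions $x_i$. This requires the $L_r$ and $L_1$ norms to be equivalent on the
span of $F$, which he arranges by a change of density, quoting the factorization
theorem of Maurey \cite{ma} (an outgrowth of Rosenthal's work \cite{ro}).
The usual way to obtain that density has three steps: one shows that the span of
$F$ has type $p$, deduces an $\ell_r$-valued inequality by way of stable type
$r$, and extracts the density by a separation and compactness argument.

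A change of density in $t$ does not alter the norm of $\sum_ie_i(s)x_i(t)$, which
suggests that it can be avoided. We show that, up to a constant, this norm can
only increase when the $x_i$ are replaced by independent $p$-stable variables
with the same $L_1$ norms. These variables already lie in $L_r$, so the
$r$-concavity applies to them directly. Of the three steps above, only the
elementary first one is still needed.

We use two classical facts about scalar random variables. The first is
Khintchine's inequality: for independent uniform signs $\e_j$ and scalars $b_j$,
\begin{equation}\label{eq:kh}
\Big(\sum_j|b_j|^2\Big)^{1/2}\le\sqrt2\;\E\Big|\sum_j\e_jb_j\Big|.
\end{equation}
(Any absolute constant would serve. For Szarek's value $\sqrt2$, with a proof
covering complex scalars, see \cite{lo}.) The second is that for $1<p\le2$ there
are identically distributed random variables $\theta_i$ such that, for all
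scalars $b_i$ and all $1\le r<p$,
\begin{equation}\label{eq:st}
\Big(\sum_i|b_i|^p\Big)^{1/p}=\E\Big|\sum_i\theta_ib_i\Big|,
\qquad c_{r,p}:=\|\theta_1\|_r<\infty.
\end{equation}
These are independent symmetric $p$-stable variables, normalized in $L_1$
\cite[III.A]{wo}; for complex scalars one takes the rotation invariant complex
ones \cite[Chapter 2]{st}.

The embedding map and inequality (\ref{eq:two}) below, and with them the proof
of the first part of the theorem, are Schechtman's; we prove them again here.
What is simplified is the proof of the second part. The first three lines of
(\ref{eq:main}) follow the standard proof that a $p$-convex lattice with
nontrivial concavity has type $p$ \cite[1.f]{lt}. Exchanging an $\ell_p$ norm for
a stable average is also a classical device. It is familiar from the proof that
type $p$ implies stable type $r$ for $r<p$ (cf.\ \cite{mp}), and our argument
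can be seen as that proof with $\{e_i\}$ in the role of the $r$-stable sequence.

\section{The main result}

\begin{thm}\label{thm:main}
Suppose that the $1$-unconditional basic sequence $E=\{e_i\}$ in $L_1$ is
$r$-concave with constant $K_1$, where $1\le r<\infty$.
\begin{enumerate}
\item[(i)] If $\mu$ is a probability measure on $[0,1]$ and $X$ is a subspace of
$L_1(\mu)$ on which $\|\cdot\|_{L_r(\mu)}\le K_2\|\cdot\|_{L_1(\mu)}$, then
$(\sum\bigoplus X)_E$ is $K_1K_2$-isomorphic to a subspace of $L_1$.
\item[(ii)] If $r<p\le2$ and the $1$-unconditional basic sequence $F=\{f_j\}$ in
$L_1$ is $p$-convex with constant $K_2$, then $E(F)$ is
$\sqrt2\,c_{r,p}K_1K_2$-isomorphic to a subspace of $L_1$.
\end{enumerate}
\end{thm}

\pf
For finitely many integrable random variables $\xi_i$,
\begin{equation}\label{eq:two}
\Big\|\sum_i\|\xi_i\|_1e_i\Big\|\le\E\Big\|\sum_i\xi_ie_i\Big\|
\le K_1\Big\|\sum_i\|\xi_i\|_re_i\Big\|,
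\end{equation}
where on the right we assume $\xi_i\in L_r$. The left inequality is the triangle
inequality, once $\xi_i$ is replaced by $|\xi_i|$. For the right one we may
assume, by approximation in $L_r$, that $(\xi_i)_i$ takes finitely many values
$(u_{k,i})_i$, with probabilities $\pi_k$. The middle term is then at most
$(\sum_k\pi_k\|\sum_iu_{k,i}e_i\|^r)^{1/r}$, and we apply the definition of
$r$-concavity to $b_{k,i}=\pi_k^{1/r}u_{k,i}$.

In both parts the embedding is
\[
Tx(s,t)=\sum_ie_i(s)x_i(t).
\]
It takes values in the separable space $L_1(ds\times d\mu)$, which is isometric
to a subspace of $L_1$; in (ii), $\mu$ is Lebesgue measure. It suffices to
estimate $T$ on finitely supported sequences and matrices, as these are dense.
With $\xi_i=x_i$ the middle term of (\ref{eq:two}) is $\|Tx\|$. Hence
$\|Tx\|\ge\|x\|_E$ in both parts, and $\|Tx\|\le K_1K_2\|x\|_E$ in (i).

It remains to bound $\|Tx\|$ from above in (ii), where $x_i=\sum_ja_{i,j}f_j$.
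Since $E$ and $F$ are $1$-unconditional, $\|Tx\|$ is unchanged when $a_{i,j}$ is
replaced by $\e_i\e'_ja_{i,j}$, for any signs $\e_i,\e'_j$. Averaging over all
signs, and noting that the products $\e_i\e'_j$ are orthonormal, we get the first
line of
\begin{equation}\label{eq:main}
\begin{aligned}
\|Tx\|
&\le\iint\Big(\sum_{i,j}|a_{i,j}e_i(s)f_j(t)|^2\Big)^{1/2}dt\,ds\\
&\le\sqrt2\int\Big\|\sum_j\Big(\sum_i|a_{i,j}e_i(s)|^2\Big)^{1/2}f_j\Big\|\,ds\\
&\le\sqrt2\,K_2\int\Big(\sum_i\|x_i\|^p|e_i(s)|^p\Big)^{1/p}ds\\
&=\sqrt2\,K_2\;\E\Big\|\sum_i\theta_i\|x_i\|e_i\Big\|\\
&\le\sqrt2\,c_{r,p}K_1K_2\,\|x\|_E.
\end{aligned}
\end{equation}
The second line is (\ref{eq:kh}) in the index $j$, the signs being absorbed by
the unconditionality of $F$. The third is $\|\cdot\|_{\ell_2}\le\|\cdot\|_{\ell_p}$
followed by the $p$-convexity of $F$. The fourth is (\ref{eq:st}) with
$b_i=\|x_i\|e_i(s)$, integrated in $s$. The last is (\ref{eq:two}) with
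$\xi_i=\theta_i\|x_i\|$.
\endpf

The basis $F$ served only to reach the third line of (\ref{eq:main}), so the same
proof gives a version with no basis in the inner space. Apart from the constant,
it can also be deduced from \cite{sc} and \cite{ma}.

\begin{co}
Let $E$ be as in Theorem \ref{thm:main} and let $r<p\le2$. Suppose that
$X\subset L_1$ has type $p$, that is,
$\E\|\sum\e_iy_i\|\le\tau(\sum\|y_i\|^p)^{1/p}$ for all finite sequences $(y_i)$
in $X$. Then $(\sum\bigoplus X)_E$ is $c_{r,p}K_1\tau$-isomorphic to a subspace
of $L_1$.
\end{co}

\pf
By the unconditionality of $E$,
\[
\|Tx\|=\int\E\Big\|\sum_i\e_ie_i(s)x_i\Big\|\,ds
\le\tau\int\Big(\sum_i\|x_i\|^p|e_i(s)|^p\Big)^{1/p}ds.
\]
Now continue as in the last two lines of (\ref{eq:main}). The lower bound is
unchanged.
\endpf

\begin{re}
For the map $T$, the factor $\sqrt2\,c_{r,p}$ in (ii) is optimal up to $\sqrt2$.
Let $1<r<p\le2$, and let $E$ and $F=\{\theta_j\}$ be the $r$-stable and
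$p$-stable sequences of (\ref{eq:st}), so that $K_1=K_2=1$. Then $T$ preserves
the norm of a matrix with one nonzero entry, whereas for the $n\times n$ identity
matrix $I_n$,
\[
\frac{\|TI_n\|}{\|I_n\|_E}=\E\Big(\frac1n\sum_{i=1}^n|\theta_i|^r\Big)^{1/r}.
\]
By the law of large numbers and Fatou's lemma, the lower limit of this ratio is
at least $c_{r,p}$.
\end{re}

\begin{re}
Schechtman \cite{sc} asked whether $E(F)$ still embeds into $L_1$ when $r=p$. We
do not address this question. For $1<r=p<2$ the example above shows that $T$ can
be unbounded, because $\|\theta_1\|_p=\infty$, so a positive answer would need a
different embedding.
\end{re}

\begin{thebibliography}{APP}

\bibitem[APP]{app} D. Alonso-Guti\'errez, M. Passenbrunner and J. Prochno,
Probabilistic estimates for tensor products of random vectors,
Proc. Amer. Math. Soc. 144 (2016), 2133--2148; arXiv:1404.5423.

\bibitem[LO]{lo} R. Lata{\l}a and K. Oleszkiewicz, On the best constant in the
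Khinchin--Kahane inequality, Studia Math. 109 (1994), 101--104.

\bibitem[LT]{lt} J. Lindenstrauss and L. Tzafriri, {\em Classical Banach Spaces
II: Function Spaces}, Springer, 1979.

\bibitem[Ma]{ma} B. Maurey, {\em Th\'eor\`emes de factorisation pour les
op\'erateurs lin\'eaires \`a valeurs dans les espaces $L^p$}, Ast\'erisque 11
(1974).

\bibitem[MP]{mp} B. Maurey and G. Pisier, S\'eries de variables al\'eatoires
vectorielles ind\'ependantes et propri\'et\'es g\'eom\'etriques des espaces de
Banach, Studia Math. 58 (1976), 45--90.

\bibitem[PS]{ps} J. Prochno and C. Sch\"utt, Combinatorial inequalities and
subspaces of $L_1$, Studia Math. 211 (2012), 21--39; arXiv:1204.6025.

\bibitem[Ro]{ro} H. P. Rosenthal, On subspaces of $L^p$, Ann. of Math. 97 (1973),
344--373.

\bibitem[ST]{st} G. Samorodnitsky and M. S. Taqqu, {\em Stable Non-Gaussian
Random Processes}, Chapman \& Hall, 1994.

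\bibitem[Sc]{sc} G. Schechtman, Matrix subspaces of $L_1$, Studia Math. 215
(2013), 281--285; arXiv:1303.4590.

\bibitem[Wo]{wo} P. Wojtaszczyk, {\em Banach Spaces for Analysts}, Cambridge
University Press, 1991.

\end{thebibliography}

\end{document}
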